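\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Spreading speeds of a parabolic-parabolic chemotaxis model with logistic source on $\R^N$: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the spatial spreading of solutions of the chemotaxis system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad & x\in\R^N,\\
v_t=\Delta v-\lambda v+\mu u, & x\in\R^N,
\end{cases}
$$
with positive parameters. Shen and Xue proved that, when $b>\frac{N\mu\chi}{4}$, solutions with compactly supported, front-like or strip-like initial functions spread at the Fisher-KPP speed $2\sqrt a$. We give a short proof of their theorems. For each $0<c<2\sqrt a$ we find an explicit bounded function $W$ of $u$ and $|\nabla v|$, and constants $\sigma,\alpha>0$, such that $z=(ue^{-W})^\sigma$ satisfies
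$$
z_t\ge \Delta z+c|\nabla z|+\alpha z
$$
wherever it is small. One comparison with the heat equation then gives the lower bound of the speed. No compactness argument, Harnack inequality or eigenvalue problem is involved, and the same proof covers spreading from an arbitrary closed set.
\end{abstract}

\section{Introduction and statements of the main results}

Many cells and organisms steer their motion by the gradient of a chemical signal. This behavior is called chemotaxis. Its mathematical study goes back to Keller and Segel \cite{KeSe}, and is surveyed in \cite{BBTW}. We consider the model
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad & x\in\R^N,\\
v_t=\Delta v-\lambda v+\mu u, & x\in\R^N,
\end{cases}
\end{equation}
in which $\chi,a,b,\lambda,\mu>0$. A population of density $u$ diffuses, grows logistically, and drifts toward higher values of the concentration $v$. The chemical is secreted by the population, diffuses, and decays.

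On bounded domains with Neumann boundary conditions, solutions may blow up if the logistic term is absent \cite{Win13}. Winkler showed that, on convex domains, strong logistic damping keeps them bounded and stabilizes the positive constant state \cite{Win10,Win14}. On $\R^N$, Shen and Xue \cite{ShXu1} obtained global existence, boundedness and persistence under the condition $b>\frac{N\mu\chi}{4}$.

When $\chi=0$, the density solves the Fisher-KPP equation $u_t=\Delta u+u(a-bu)$ \cite{Fi,KPP}, and a localized population invades the space at speed $2\sqrt a$ \cite{ArWe}. One would like to know whether chemotaxis changes this speed. Under suitable conditions on the parameters, $2\sqrt a$ is still the minimal speed of traveling waves of \eqref{main} \cite{SaSh}, and it is the spreading speed of the parabolic-elliptic version of \eqref{main} \cite{SaShXu}. Shen and Xue \cite{ShXu2} proved that it is the spreading speed of \eqref{main} itself when $b>\frac{N\mu\chi}{4}$. The system has no comparison principle, and most of their work goes into the lower bound of the speed. Our aim is to replace that work by a pointwise computation.

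We first fix some notation. Let $X_1$ be the space of bounded, uniformly continuous functions on $\R^N$, and let $X_2$ consist of those members of $X_1$ whose first derivatives also lie in $X_1$. Both spaces carry their natural supremum norms, and $X_1^+$, $X_2^+$ are their nonnegative cones. A classical solution of \eqref{main} is understood to be continuous in $t\ge0$ with values in $X_1\times X_2$. The following existence result is the only fact about \eqref{main} that we quote.

\begin{prop}[{\cite[Theorem 1.2]{ShXu1}}]\label{exist}
If $b>\frac{N\mu\chi}{4}$, then each $(u_0,v_0)\in X_1^+\times X_2^+$ is the initial value of exactly one global classical solution $(u,v)$ of \eqref{main}, and $u,v\ge0$.
\end{prop}

Throughout the paper, $(u,v)$ denotes this solution. For a nonempty closed set $A\subset\R^N$, write $d_A(x)={\rm dist}(x,A)$. We prove the following theorem.

\begin{tm}\label{thm-set}
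Let $b>\frac{N\mu\chi}{4}$ and $(u_0,v_0)\in X_1^+\times X_2^+$, and let $A\subset\R^N$ be nonempty and closed.
\begin{itemize}
\item[(1)] If $\inf_A u_0>0$, then
$$
\liminf_{t\to\infty}\ \inf_{d_A(x)\le ct}\ \min\{u(x,t),v(x,t)\}>0\qquad\forall\,0<c<2\sqrt a.
$$
\item[(2)] If $d_A$ is bounded on ${\rm supp}(u_0)\cup{\rm supp}(v_0)$, then
$$
\lim_{t\to\infty}\ \sup_{d_A(x)\ge ct}\ \big(u(x,t)+v(x,t)\big)=0\qquad\forall\,c>2\sqrt a.
$$
\end{itemize}
\end{tm}

Taking for $A$ a point, a half-space or a hyperplane, we recover the three main theorems of \cite{ShXu2}, which we state together.

\begin{tm}[{Shen and Xue \cite[Theorems 1.2--1.4]{ShXu2}}]\label{thm-SX}
Let $b>\frac{N\mu\chi}{4}$ and $(u_0,v_0)\in X_1^+\times X_2^+$, and let $\xi$ be a unit vector. Consider any of the following cases.
\begin{itemize}
\item[(a)] Both $u_0$ and $v_0$ have nonempty compact support, and $\rho(x)=|x|$.
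\item[(b)] Both have a positive lower limit as $x\cdot\xi\to-\infty$ and vanish for large $x\cdot\xi$, and $\rho(x)=x\cdot\xi$.
\item[(c)] Both have a positive infimum on some strip $|x\cdot\xi|<r$ and vanish for large $|x\cdot\xi|$, and $\rho(x)=|x\cdot\xi|$.
\end{itemize}
Then
\begin{itemize}
\item[(1)] $\displaystyle\liminf_{t\to\infty}\ \inf_{\rho(x)\le ct}\ \min\{u(x,t),v(x,t)\}>0$ for every $0<c<2\sqrt a$;
\item[(2)] $\displaystyle\lim_{t\to\infty}\ \sup_{\rho(x)\ge ct}\ \big(u(x,t)+v(x,t)\big)=0$ for every $c>2\sqrt a$.
\end{itemize}
\end{tm}

The next remarks relate our proof to earlier ones.

\begin{rk}
\begin{itemize}
\item[(1)] In \cite{ShXu2}, the lower bound rests on showing that $\nabla v$ and $\Delta v$ become small if $u$ stays small on a large ball. The proof uses bounds for $\Delta v$ and H\"older bounds for $\nabla v$ that are uniform in time, localized heat kernel estimates, four compactness arguments, a perturbed principal eigenfunction, and an iteration over the time intervals on which $u$ is small.

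\item[(2)] Related models have also been treated by showing that the nonlocal terms are small where $u$ is small. Hamel and Ryzhik \cite{HaRy} dealt with nonlocal competition. Hamel and Henderson \cite{HaHe} dealt with nonlocal advection, including parabolic-elliptic chemotaxis, by means of a local-in-time Harnack inequality originating in \cite{BHR}. Hassan, Shen and Zhang \cite{HSZ} combined such an inequality with the scheme of \cite{ShXu2} for a fully parabolic model with consumption.

\item[(3)] From these works we keep the principle that a differential inequality is needed only where $u$ is small. However, we never show that $\nabla v$ or $\Delta v$ is small, or even that $\Delta v$ is bounded. The loss they cause in the equation for $\ln u$ is cancelled, at the same point $(x,t)$, by the dissipation of
$$
w=u+\frac{\chi}{2\mu}|\nabla v|^2 .
$$
This cancellation, Lemma \ref{lem-key}, appears to be new. It removes the need for all the tools listed in (1) and (2). It does rely on the equality of the two diffusion rates in \eqref{main}, which the Harnack approach does not require.

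\item[(4)] The function $w$ and the computation in Lemma \ref{lem-w} go back to Winkler \cite{Win10,Win14}. They are used in \cite{ShXu1} for boundedness and in \cite{ShXu2} for the upper bound of the speed, and our Section 3 is a minor variant of the latter argument. Multiplying a power of $u$ by a weight that depends on the signal is a familiar device in integral estimates for chemotaxis (see, e.g., \cite{Tao}), and composing with a convex function to gain a gradient term is in the spirit of Bernstein's method. Multiples of solutions of the heat equation are classical comparison functions for semilinear equations. For the Fisher-KPP equation, a formulation of spreading through the distance to the initial support can be found in \cite[Section 3]{HaRo}.
\end{itemize}
\end{rk}

Section 2 establishes the lower bounds, that is, part (1) of Theorems \ref{thm-set} and \ref{thm-SX}. Section 3 establishes part (2) of both.

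\section{Lower bounds of spreading speeds}

Subsection 2.1 contains three lemmas, from which Theorem \ref{thm-set} (1) and Theorem \ref{thm-SX} (1) are derived in subsections 2.2 and 2.3. From now on $b>\frac{N\mu\chi}{4}$. We write
$$
H=\partial_t-\Delta,\qquad G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)},\qquad e^{t\Delta}g=G(\cdot,t)*g .
$$
By interior parabolic regularity, $u$ and $v$ are smooth for $t>0$. If $u_0\not\equiv0$, then $u>0$ for $t>0$ by the strong maximum principle. All differential inequalities below are meant for $t>0$.

\subsection{Preliminary lemmas}

We begin with a standard form of the weak maximum principle.

\begin{lem}\label{lem-mp}
Let $f$ be continuous on $\R^N\times[0,\infty)$, smooth for $t>0$, and bounded above on $\R^N\times[0,T]$ for every $T$. If $f(\cdot,0)\le0$, and $Hf\le0$ wherever $f>0$, then $f\le0$.
\end{lem}

\begin{proof}
Otherwise, for some $T>0$ and small $\delta>0$, the function $F=f-\delta(|x|^2+(2N+1)t)$ attains a positive maximum over $\R^N\times[0,T]$. At a maximum point we have $t>0$ and $f>0$, so $0\le HF=Hf-\delta<0$, which is absurd.
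\end{proof}

\begin{lem}\label{lem-w}
There is $\kappa>0$ such that $w=u+\frac{\chi}{2\mu}|\nabla v|^2$ satisfies
\begin{equation}\label{w-ineq}
Hw+2\lambda w+\kappa\big(u^2+(\Delta v)^2\big)\le(a+2\lambda)u .
\end{equation}
Moreover, $w\le M_0+e^{-2\lambda t}\|w(\cdot,0)\|_\infty$, where $M_0=\frac{(a+2\lambda)^2}{8\kappa\lambda}$.
\end{lem}

\begin{proof}
By \eqref{main},
\begin{align*}
Hu&=-\chi\nabla u\cdot\nabla v-\chi u\Delta v+au-bu^2,\\
H\big(\tfrac12|\nabla v|^2\big)&=\mu\nabla u\cdot\nabla v-\lambda|\nabla v|^2-|D^2v|^2 .
\end{align*}
Since $|D^2v|^2\ge(\Delta v)^2/N$, it follows that
\begin{equation}\label{w-form}
Hw+2\lambda w+\Big[bu^2+\chi u\Delta v+\frac{\chi}{N\mu}(\Delta v)^2\Big]\le(a+2\lambda)u .
\end{equation}
The bracket is a positive definite quadratic form in $(u,\Delta v)$ because $b>\frac{N\mu\chi}{4}$. This proves \eqref{w-ineq}. In particular $Hw+2\lambda w\le(a+2\lambda)u-\kappa u^2\le2\lambda M_0$, so Lemma \ref{lem-mp} applies to $w-M_0-e^{-2\lambda t}\|w(\cdot,0)\|_\infty$.
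\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem-key}
Let $u_0\not\equiv0$ and $0<c<2\sqrt a$. There are positive constants $\gamma,\beta,\sigma,\alpha,\eta$ such that the functions
$$
W=\gamma e^{\beta w},\qquad z=\big(ue^{-W}\big)^\sigma
$$
satisfy
\begin{equation}\label{z-ineq}
Hz\ge c|\nabla z|+\alpha z\qquad\text{wherever } z\le\eta .
\end{equation}
\end{lem}

\begin{proof}
Since $c^2<4a$, we can fix $\theta>0$ so small that
\begin{equation}\label{theta}
(1-2\theta)s^2-cs+a\ge3\theta\qquad\forall\,s\in\R .
\end{equation}
Put $p=\nabla\ln u$ and $Q=\lambda w+\kappa(\Delta v)^2\ge 0$.

First, we estimate $\ln u$. The first equation of \eqref{main} reads
$$
H\ln u=|p|^2-\chi p\cdot\nabla v-\chi\Delta v+a-bu .
$$
By Young's inequality and $|\nabla v|^2\le\frac{2\mu}{\chi}w$, there is a constant $K>0$ such that
$$
\chi p\cdot\nabla v+\chi\Delta v\le\theta|p|^2+\theta+\frac{\chi^2}{4\theta}\big(|\nabla v|^2+(\Delta v)^2\big)\le\theta|p|^2+\theta+KQ .
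$$
Using \eqref{theta} with $s=|p|$, we get
\begin{equation}\label{log-ineq}
H\ln u-c|p|\ge\theta|p|^2+2\theta-KQ-bu .
\end{equation}

Next, we choose $W$ so as to cancel the term $KQ$. Set
$$
\gamma=\frac{\theta}{\lambda}e^{-2a/\lambda},\qquad\beta=\frac K\gamma .
$$
By Lemma \ref{lem-w}, $\gamma\le W\le M$ for some constant $M$. The chain rule, Young's inequality with $c^2<4a$, and \eqref{w-ineq} give, respectively,
$$
HW=\beta W\,Hw-\frac{|\nabla W|^2}{W},\qquad c|\nabla W|\le\frac{|\nabla W|^2}{2W}+2aW,\qquad Hw\le(a+2\lambda)u-\lambda w-Q .
$$
Hence
$$
HW+c|\nabla W|\le-\frac{|\nabla W|^2}{2W}+(2a-\lambda\beta w)W-\beta WQ+(a+2\lambda)\beta Wu .
$$
With $y=\frac{2a}{\lambda}-\beta w$ we have $(2a-\lambda\beta w)W=\theta ye^{-y}\le\theta$. Also $\beta W\ge K$. Therefore
\begin{equation}\label{W-ineq}
HW+c|\nabla W|\le-\frac{|\nabla W|^2}{2M}+\theta-KQ+(a+2\lambda)\beta Mu .
\end{equation}

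Finally, let $Z=\ln u-W$, $\sigma=\min\{\frac\theta2,\frac1{4M}\}$ and $C=b+(a+2\lambda)\beta M$. Subtract \eqref{W-ineq} from \eqref{log-ineq}. Since $|\nabla Z|\le|p|+|\nabla W|$, we obtain
$$
HZ-c|\nabla Z|\ge\theta|p|^2+\frac{|\nabla W|^2}{2M}+\theta-Cu\ge\sigma|\nabla Z|^2+\theta-Cu .
$$
For $z=e^{\sigma Z}$ this means
$$
Hz=\sigma z\big(HZ-\sigma|\nabla Z|^2\big)\ge c|\nabla z|+\sigma z(\theta-Cu).
$$
As $u\le e^Mz^{1/\sigma}$, \eqref{z-ineq} holds with $\alpha=\frac{\sigma\theta}{2}$ and $\eta=\big(\frac{\theta}{2C}e^{-M}\big)^\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-set} (1)}

The term $c|\nabla z|$ in \eqref{z-ineq} lets us pass to any frame moving at speed at most $c$. In such a frame, the term $\alpha z$ outweighs the algebraic decay of solutions of the heat equation.

\begin{proof}[Proof of Theorem \ref{thm-set} (1)]
Fix $0<c<2\sqrt a$, and take $z,\sigma,\alpha,\eta$ from Lemma \ref{lem-key}. We first bound $u$ from below. Since $\inf_Au_0>0$, $u_0$ is uniformly continuous and $W$ is bounded, there is a continuous, compactly supported $g\ge0$, $g\not\equiv0$, such that
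$$
g(x)\le z(x_0+x,0)\qquad\forall\,x_0\in A,\ x\in\R^N .
$$
Let $m(t)=(1+2\alpha t/N)^{-N/2}$. We have $e^{t\Delta}g\le\min\{\|g\|_\infty,(4\pi t)^{-N/2}\|g\|_{L^1}\}$. So, after multiplying $g$ by a small positive constant,
\begin{equation}\label{m}
m(0)\ge1,\qquad m'+\alpha m\ge0,\qquad e^{t\Delta}g\le\eta\,m(t)\qquad\forall\,t\ge0 .
\end{equation}

Given $x_0\in A$ and $q\in\R^N$ with $|q|\le c$, put
$$
\tilde z(x,t)=z(x_0+tq+x,t),\qquad f=e^{t\Delta}g-m\tilde z .
$$
Then $f$ is continuous and bounded above, and $f(\cdot,0)\le0$. At a point where $f>0$ we have $\tilde z<\eta$ by \eqref{m}. There \eqref{z-ineq} gives $H\tilde z\ge q\cdot\nabla\tilde z+c|\nabla\tilde z|+\alpha\tilde z\ge\alpha\tilde z$, and so
$$
Hf=-m'\tilde z-mH\tilde z\le-(m'+\alpha m)\tilde z\le0 .
$$
By Lemma \ref{lem-mp}, $f\le0$, and in particular $f(0,t)\le 0$. Every $x$ with $d_A(x)\le ct$ has the form $x_0+tq$ with $x_0\in A$ and $|q|\le c$. Thus
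\begin{equation}\label{u-lower}
u(x,t)^\sigma\ge z(x,t)\ge\frac{(e^{t\Delta}g)(0)}{m(t)}\qquad\text{whenever } d_A(x)\le ct .
\end{equation}
As $t\to\infty$, the right-hand side tends to $\big(\frac{\alpha}{2\pi N}\big)^{N/2}\|g\|_{L^1}>0$. This proves the assertion for $u$.

We turn to $v$. Apply the result just proved with a speed in $(c,2\sqrt a)$. It yields $\delta>0$ such that $u(x-y,t-s)\ge\delta$ whenever $t$ is large, $d_A(x)\le ct$, $|y|\le1$ and $0\le s\le1$. For such $x$ and $t$, Duhamel's formula gives
$$
v(x,t)\ge\mu\int_0^te^{-\lambda s}\big(e^{s\Delta}u(\cdot,t-s)\big)(x)\,ds\ge\mu\delta\int_0^1\!\!\int_{|y|\le1}e^{-\lambda s}G(y,s)\,dy\,ds ,
$$
and the last expression is a positive constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm-SX} (1)}

\begin{proof}[Proof of Theorem \ref{thm-SX} (1)]
In case (a), take $A=\{x_0\}$ with $u_0(x_0)>0$. In case (b), take $A=\{x\cdot\xi\le-R\}$ with $R$ large. In case (c), take $A=\{x\cdot\xi=0\}$. In each case $\inf_Au_0>0$ and
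\begin{equation}\label{d-rho}
\sup_{x\in\R^N}\big|d_A(x)-\max\{\rho(x),0\}\big|<\infty .
\end{equation}
If $0<c<c'<2\sqrt a$, then $\{\rho\le ct\}\subset\{d_A\le c't\}$ for large $t$, and Theorem \ref{thm-set} (1) applies.
\end{proof}

The following observations are not needed for the theorems.

\begin{rk}
\begin{itemize}
\item[(1)] The proof in \cite{ShXu2} produces a lower bound that does not depend on $(u_0,v_0)$. Ours does too, after a small change. The constants in Lemma \ref{lem-key} depend on the solution only through an upper bound for $w$. Restart the solution at a time $t_0$ after which $w\le M_0+1$. We still have $\inf_Au(\cdot,t_0)>0$ by \eqref{u-lower}, and the time shift is absorbed by increasing $c$ slightly. Now take $g\le\eta e^{-N/2}$ and
$$
m(t)=e^{-\alpha t}+\eta^{-1}\|g\|_{L^1}\big(2\pi(t+T)\big)^{-N/2},\qquad T=\frac{N}{2\alpha}.
$$
Considering $t\le T$ and $t\ge T$ separately, one sees that \eqref{m} holds. The right-hand side of \eqref{u-lower} then tends to $2^{-N/2}\eta$.

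\item[(2)] Theorem \ref{thm-set} (1) holds for any $b>0$, provided the solution is global and $u$ and $\nabla v$ are bounded. Indeed, the bracket in \eqref{w-form} is always at least $\frac{\chi}{2N\mu}(\Delta v)^2-\frac{N\mu\chi}{2}u^2$. Hence $Hw\le C'u-\lambda w-Q$ with $\kappa=\frac{\chi}{2N\mu}$ and some constant $C'$. This inequality and the boundedness of $w$ are all that we took from Lemma \ref{lem-w}.
\end{itemize}
\end{rk}

\section{Upper bounds of spreading speeds}

It remains to prove part (2) of the two theorems. As in \cite{ShXu2}, we use the inequality $Hw\le aw$, which follows from \eqref{w-ineq} and $u\le w$.

\begin{proof}[Proof of Theorem \ref{thm-set} (2)]
Fix $c>2\sqrt a$, and choose $0<\varepsilon<1$ such that
$$
a':=a+\varepsilon\mu<(1-\varepsilon)\frac{c^2}{4}.
$$
The function $h=w+\varepsilon v$ satisfies $Hh\le aw+\varepsilon\mu u\le a'h$. Its initial value $h_0$ is bounded and continuous, and vanishes on $\{d_A>R\}$ for some $R>0$. Lemma \ref{lem-mp}, applied to $e^{-a't}h-e^{t\Delta}h_0$, gives $h\le e^{a't}e^{t\Delta}h_0$. So, if $d_A(x)\ge ct\ge R$, then
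$$
h(x,t)\le\|h_0\|_\infty e^{a't}\int_{|y|\ge ct-R}G(y,t)\,dy\le\|h_0\|_\infty\,\varepsilon^{-N/2}\exp\Big(a't-(1-\varepsilon)\frac{(ct-R)^2}{4t}\Big).
$$
In the last step we used $G(y,t)=\varepsilon^{-N/2}e^{-(1-\varepsilon)|y|^2/(4t)}G(y,t/\varepsilon)$. The right-hand side tends to $0$ as $t\to\infty$, and $0\le u+\varepsilon v\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-SX} (2)]
Take $A$ as in subsection 2.3. In all three cases $\rho$ is bounded above on the supports of $u_0$ and $v_0$, and so is $d_A$ by \eqref{d-rho}. If $2\sqrt a<c'<c$, then $\{\rho\ge ct\}\subset\{d_A\ge c't\}$ for large $t$, and Theorem \ref{thm-set} (2) applies.
\end{proof}

\end{document}
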